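\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\overline{D}}
\newcommand{\bL}{\overline{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Simple zeros of automorphic $L$-functions via Stirling's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Booker, Cho and Kim that every
complete cuspidal $L$-function of degree $2$ over $\Q$ has infinitely many
simple zeros. A single argument covers holomorphic forms and Maass forms.
\end{abstract}

\maketitle

\section{Introduction}
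Conrey and Ghosh \cite{CG} found infinitely many simple zeros of the
complete $L$-function of Ramanujan's $\Delta$. Their method was developed
by Booker \cite{Booker} for all holomorphic newforms, by Cho \cite{Cho} for
some Maass forms of level $1$, and by Booker, Cho and Kim \cite{BCK} for
all Maass newforms. Later papers \cite{BMN,CO,dF,PC} estimate the number of
simple zeros for various classes of forms. Our aim is a short proof of the
following theorem of \cite{BCK}, including the holomorphic case, which is
quoted there from \cite{Booker}. No result of the papers just mentioned is
assumed.

\begin{Thm}\label{thm:main}
For every cuspidal automorphic representation $\pi$ of $\GL_2(\A_\Q)$, the
complete $L$-function $\Lambda(s,\pi)$ has infinitely many simple zeros.
More precisely, their imaginary parts are unbounded both above and below.
\end{Thm}

Twisting $\pi$ by a complex power of $|\det|$ translates $\Lambda(s,\pi)$,
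so we may assume that its central character has finite order. Then $\pi$
corresponds to a holomorphic or Maass newform of some level $N$ and
nebentypus $\xi$. Write $\Lambda(s)=\Lambda(s,\pi)$, let $L(s)$ be the
finite $L$-function, and put $\overline{F}(s)=\overline{F(\bar{s})}$ for any
function $F$. We use the following standard facts; for (a)--(c), see
\cite{JL} and \cite[\S\S5.11--5.12]{IK}.
\begin{enumerate}
\item[(a)] For $\Re(s)>1$ the Dirichlet series of $L(s)$ and $\log L(s)$
converge absolutely, and
$$
L(s)=\sum_{n=1}^\infty\lambda(n)n^{-s}=\prod_pP_p(p^{-s})^{-1},
\qquad P_p(x)=1-\lambda(p)x+\xi(p)x^2.
$$
We have $\lambda(p)=\xi(p)\overline{\lambda(p)}$ for $p\nmid N$, and the
Rankin--Selberg bound $\sum_{n\le x}|\lambda(n)|^2\ll x$.
\item[(b)] We have $\Lambda(s)=\gamma(s)L(s)$, where
$\gamma(s)=\Gamma_\R(s+\mu_1)\Gamma_\R(s+\mu_2)$ with $\mu_1+\mu_2\in\R$
and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. Both $\Lambda$ and $L$ are entire
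of order at most $1$, $L$ has polynomial growth in vertical strips, and
$\Lambda(s)=\epsilon N^{\frac12-s}\overline{\Lambda}(1-s)$ with
$|\epsilon|=1$.
\item[(c)] Put $L_\chi(s)=\sum_n\lambda(n)\chi(n)n^{-s}$. If $\chi$ is a
non-principal character modulo a prime $q\nmid N$, then $L_\chi$ is the
finite $L$-function of the cuspidal representation $\pi\otimes\chi$. In
particular, it satisfies (b) with its own $N,\epsilon,\mu_1,\mu_2$.
\item[(d)] Neither $L$ nor any of the twists in (c) vanishes on the line
$\Re(s)=1$ \cite{JS}.
\end{enumerate}

Following \cite{CG} and \cite{Booker}, we detect simple zeros by means of
$$
D(s)=L(s)\,(\log L)''(s).
$$
At a zero of $L$ of order $m$, this function has order exactly $m-2$, so
its poles are the simple zeros of $L$. By (a), it is an absolutely
convergent Dirichlet series for $\Re(s)>1$. For any such series
$A(s)=\sum_na(n)n^{-s}$ and any $\alpha\in\R$, we write
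$$
A(s,\alpha)=\sum_{n=1}^\infty a(n)e^{-2\pi in\alpha}n^{-s}.
$$
Booker \cite{Booker} discovered that the additive twists of $D$ also detect
simple roots of the polynomials $P_q$:

\begin{Lem}\label{lem:poles}
Let $q\nmid N$ be prime. Then $D(s,1/q)$ continues meromorphically to $\C$.
For all sufficiently large real $t$, it has a pole at $s=it$ if and only if
$q^{-it}$ is a simple root of $P_q$.
\end{Lem}
\begin{proof}
The function $n\mapsto e^{-2\pi in/q}-1$ vanishes at multiples of $q$, so it
is a linear combination $\sum_\chi b_\chi\chi(n)$ of the characters modulo
$q$. The coefficient of the principal character $\chi_0$ is the mean of the
function over the non-zero classes, which is $-q/(q-1)\ne0$. Twisting by
$\chi$ respects products and derivatives of Dirichlet series, and
$LD=LL''-(L')^2$. Hence
$$
D(s,1/q)=D(s)+\sum_{\chi\bmod q}b_\chi L_\chi(s)\,(\log L_\chi)''(s),
\qquad\text{where }L_{\chi_0}(s)=P_q(q^{-s})L(s).
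$$
This gives the continuation. By (d) and the functional equations, $L(it)$
and the $L_\chi(it)$ with $\chi\ne\chi_0$ are non-zero for large $t$. Thus
only the term $\chi=\chi_0$ can have a pole at $it$, and it has one exactly
when $P_q(q^{-s})$ has a simple zero there.
\end{proof}

Such poles do occur for some $q$. Indeed, if $|\lambda(p)|\ge2$ for all
$p\nmid N$, then as $\sigma\to1^+$ we would have
$$
(\sigma-1)^{-1}\gg\sum_{n=1}^\infty|\lambda(n)|^2n^{-\sigma}
\ge\prod_{p\nmid N}(1+4p^{-\sigma})\gg(\sigma-1)^{-4},
$$
which is absurd. We may therefore fix a prime $q_1\nmid N$ with
$|\lambda(q_1)|<2$. If $\omega^2=\xi(q_1)$, then $\lambda(q_1)/\omega$ is
real by (a), so it equals $2\cos\theta$ with $0<\theta<\pi$, and
\begin{equation}\label{eq:roots}
P_{q_1}(x)=(1-\omega e^{i\theta}x)(1-\omega e^{-i\theta}x)
\end{equation}
has two simple roots on the unit circle.

\subsection{Overview}
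Write the functional equation as $L(w)=X(w)\bL(1-w)$, where
$$
X(w)=\epsilon N^{\frac12-w}\,\frac{\overline{\gamma}(1-w)}{\gamma(w)}.
$$
Taking the second logarithmic derivative gives
\begin{equation}\label{eq:FEofD}
D(w)=X(w)\Bigl[\bD(1-w)+(\log X)''(w)\,\bL(1-w)\Bigr].
\end{equation}
The task is to turn this into a relation between additive twists, assuming
that simple zeros are lacking. In \cite{Booker} and \cite{BCK} this is done
on the upper half-plane. One attaches a Fourier series to $D$, shows that
it is modular up to two auxiliary functions, and expands to all orders near
a rational point. For Maass forms this involves hypergeometric functions,
binomial identities, and cases according to weight and parity. A
Vandermonde argument with arbitrarily many primes in one class modulo $N$
then continues the twists of $\bD$ to the whole plane.

We make two changes. First, we do not continue the twists of $\bD$ at all,
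but cancel them against one another using three primes. For this, two terms
of the expansion are enough, and their coefficients need not be computed.
Second, we obtain those two terms directly from \eqref{eq:FEofD} and
Stirling's formula, which treats all gamma factors alike. The result is the
following.

\begin{Prop}\label{prop:main}
Suppose that the imaginary parts of the simple zeros of $\Lambda(s)$ are
bounded above. Then there are a constant $\eta$ and a polynomial $Q$ such
that, for every $\alpha>0$ and $\beta=-1/(N\alpha)$, the function
\begin{equation}\label{eq:main}
D(s,\alpha)-\eta(N\alpha^2)^{s-\frac12}
\left[\bD(s,\beta)
+\frac{Q(s)\bD(s+1,\beta)+2\bL(s+1,\beta)}{2\pi i\beta}\right]
\end{equation}
continues holomorphically from $\Re(s)>1$ to $\Re(s)>-\frac14$.
\end{Prop}

The technique of the proof, a Mellin integral along a bent contour followed
by Stirling's formula, is due to Kaczorowski and Perelli, who obtain an
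expansion of this kind, to all orders, for functions of degree $2$ in the
extended Selberg class \cite[Theorem~2]{KP}. Their theorem does not apply to
$D$, which has poles and an extra term in its functional equation. We will
see that the bent contour can be chosen to miss all of the poles, and that
the extra term contributes only the $2\bL(s+1,\beta)$ in \eqref{eq:main}.

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that the hypothesis of Proposition~\ref{prop:main} holds. By
Dirichlet's theorem, we can choose primes $q_2,q_3\equiv q_1\pmod{N}$ with
$q_1<q_2<q_3$. Take $\alpha=1/q_j$ in \eqref{eq:main} and multiply by
$q_j^{2s}$. Since $\beta=-q_j/N$ is the same modulo $1$ for all $j$, the
result has the form
$$
q_j^{2s}D(s,1/q_j)-q_jU(s)-V(s)\qquad(\Re(s)>1),
$$
where $U$ and $V$ do not depend on $j$. The non-zero integers
$(m_1,m_2,m_3)=(q_2-q_3,\,q_3-q_1,\,q_1-q_2)$ satisfy
$\sum_jm_j=\sum_jm_jq_j=0$. Therefore
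\begin{equation}\label{eq:three}
\sum_{j=1}^3m_jq_j^{2s}D(s,1/q_j)
\quad\text{is holomorphic for }\Re(s)>-\tfrac14.
\end{equation}

By \eqref{eq:roots}, there is a real $t_0$ such that $q_1^{-it_k}$ is a
simple root of $P_{q_1}$ for all $t_k=t_0+2\pi k/\log q_1$, $k\in\Z$. For
$j\in\{2,3\}$ the ratio $\log q_j/\log q_1$ is irrational, so the numbers
$q_j^{-it_k}$ are distinct, and at most two of them are roots of $P_{q_j}$.
By Lemma~\ref{lem:poles}, for large $k$ the first term of \eqref{eq:three}
has a pole at $it_k$ and the other two do not. This is a contradiction.

Hence $\Lambda$ has simple zeros of arbitrarily large imaginary part. The
same applies to $\overline{\Lambda}$, the complete $L$-function of the
contragredient of $\pi$, so the imaginary parts are also unbounded below.
\qed

\section{Proof of Proposition~\ref{prop:main}}
Fix $T>\max_j|\Im(\mu_j)|$ exceeding the imaginary part of every simple
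zero of $\Lambda$. For $\Im(w)\ge T$ the factors $\gamma(w)$ and
$\overline{\gamma}(1-w)$ are finite and non-zero, so $D(w)$ is holomorphic
there. Since $T$ can be arbitrarily large, it is enough to continue
\eqref{eq:main} to
$$
\Omega=\{s\in\C:\Re(s)>-\tfrac14,\ |\Im(s)|<T\}.
$$
We write $F(s)\sim G(s)$ if there is a holomorphic function on $\Omega$ that
equals $F(s)-G(s)$ for all $s\in\Omega$ of sufficiently large real part.
This equivalence relation is preserved by the shift $s\mapsto s+1$ and by
linear combinations with entire coefficients.

For real $\alpha\ne0$, put
$$
K(z,\alpha)=\Gamma(z)(2\pi i\alpha)^{-z}.
$$
All powers are principal, so that $\arg(i\alpha)=\frac\pi2\sgn(\alpha)$. For
bounded $x$ and $|y|\ge1$, Stirling's formula gives
\begin{equation}\label{eq:Kbound}
K(x+iy,\alpha)\ll_\alpha|y|^{x-\frac12}
\begin{cases}
1&\text{if }\alpha y>0,\\
e^{-\pi|y|}&\text{if }\alpha y<0.
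\end{cases}
\end{equation}
Let $R^\pm$ be the half-lines $\{\frac54+it:\pm t\ge T\}$, both oriented
upwards. The first lemma shows that the singularities of an additive twist
are determined by just one of them.

\begin{Lem}\label{lem:tail}
Let $A(s)=\sum_na(n)n^{-s}$ converge absolutely for $\Re(s)>1$, and let
$\pm\alpha>0$. Then
$$
A(s,\alpha)\sim\frac1{2\pi i}\int_{R^\pm}A(w)K(w-s,\alpha)\,dw.
$$
\end{Lem}
\begin{proof}
Complex conjugation interchanges the two cases, so let $\alpha>0$. Let
$\mathcal{C}$ be the path that runs vertically from $3-i\infty$ to $3+iT$
and then horizontally to $\frac54+iT$. Take $s\in\Omega$ with $2<\Re(s)<3$.
For $\Re(z)>0$ we have
$$
e^{-z}=\frac1{2\pi i}\int_{\Re(w)=3}\Gamma(w-s)z^{s-w}\,dw
=\frac1{2\pi i}\int_{\mathcal{C}\cup R^+}\Gamma(w-s)z^{s-w}\,dw,
$$
since the integrand decays exponentially in vertical strips and has no pole
with $\Im(w)\ge T$. Put $z=2\pi n\alpha e^{i\phi}$. Uniformly for
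$0\le\phi\le\frac\pi2$, the integrand is $O(|w|^{-5/4})$ on $R^+$ and decays
exponentially on $\mathcal{C}$, so we may let $\phi\to\frac\pi2$. This gives
$$
e^{-2\pi in\alpha}n^{-s}
=\frac1{2\pi i}\int_{\mathcal{C}\cup R^+}n^{-w}K(w-s,\alpha)\,dw.
$$
As $\Re(w)\ge\frac54$ on the path, we may multiply by $a(n)$ and sum under
the integral, obtaining
$$
A(s,\alpha)-\frac1{2\pi i}\int_{R^+}A(w)K(w-s,\alpha)\,dw
=\frac1{2\pi i}\int_{\mathcal{C}}A(w)K(w-s,\alpha)\,dw.
$$
By \eqref{eq:Kbound}, the left-hand side is holomorphic on
$\{s\in\Omega:\Re(s)>2\}$ and the right-hand side on
$\{s\in\Omega:\Re(s)<3\}$. Together they define a holomorphic function on
$\Omega$.
\end{proof}

From now on $\alpha>0$ and $\beta=-1/(N\alpha)$. The next lemma is the only
place where the lack of simple zeros is used.

\begin{Lem}\label{lem:shift}
We have
$$
D(s,\alpha)\sim\frac1{2\pi i}\int_{R^-}D(1-u)K(1-u-s,\alpha)\,du.
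$$
\end{Lem}
\begin{proof}
Since $L$ is entire of order at most $1$, Hadamard's theorem gives
$(\log L)''(w)=-\sum_\rho(w-\rho)^{-2}$, where $\rho$ runs over all zeros of
$L$ with multiplicity, and $\sum_{\rho\ne0}|\rho|^{-2}<\infty$. For large
$Y$ there are $O(Y^2)$ zeros with $|\rho|\le5Y$, so some $y\in[Y,2Y]$ is at
distance $\gg1/Y$ from all of their imaginary parts. On the segment
$[-\frac14+iy,\frac54+iy]$ these zeros contribute $O(Y^4)$ to the sum. The
others satisfy $|w-\rho|\ge|\rho|/2$ and contribute $O(1)$. As $L$ has
polynomial growth, there is a constant $B\ge0$ such that $D(w)\ll|w|^B$ on
these segments. After increasing $B$, the same bound holds on $R^+$ by
absolute convergence, and on $R^+-\frac32$ by \eqref{eq:FEofD} and
Stirling's formula.

Now apply Lemma~\ref{lem:tail} to $D$, and take $s\in\Omega$ with
$\Re(s)>B+2$. The integrand $D(w)K(w-s,\alpha)$ is holomorphic for
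$\Im(w)\ge T$, and by \eqref{eq:Kbound} it is $O(|w|^{-5/4})$ on the segments
and half-lines above. By Cauchy's theorem we may replace $R^+$ by the segment
from $\frac54+iT$ to $-\frac14+iT$ followed by $R^+-\frac32$. The integral
over this segment is holomorphic on $\Omega$. In the integral over
$R^+-\frac32$ we put $w=1-u$.
\end{proof}

In what follows, error terms refer to $u\to\infty$ along $R^-$ and are
uniform for $s$ in compact sets.

\begin{Lem}\label{lem:stirling}
There are a constant $\eta$ and a polynomial $Q$, both independent of
$\alpha$, such that for $u\in R^-$ and $w=1-u$,
\begin{align}
X(w)K(w-s,\alpha)&=\eta(N\alpha^2)^{s-\frac12}K(u-s,\beta)
\left(1+\frac{Q(s)}{u}+O(|u|^{-2})\right),\label{eq:XK}\\
(\log X)''(w)&=\frac2u+O(|u|^{-2}).\label{eq:logX}
\end{align}
\end{Lem}
\begin{proof}
We use Stirling's formula in the forms
$$
\Gamma(z+b)=\Gamma(z)z^b\left(1+\frac{b(b-1)}{2z}+O(|z|^{-2})\right),
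\qquad(\log\Gamma)''(z)=\frac1z+O(|z|^{-2}),
$$
valid as $z\to\infty$ with $|\arg z|\le\frac{3\pi}4$, uniformly for bounded
$b\in\C$. The second gives
$$
(\log X)''(w)=(\log\overline{\gamma})''(u)-(\log\gamma)''(w)
=\frac1u-\frac1w+O(|u|^{-2}),
$$
and \eqref{eq:logX} follows because $1/w=-1/u+O(|u|^{-2})$.

Write $F\approx G$ if $F/G=1+p(s)/u+O(|u|^{-2})$ for some polynomial $p$
independent of $\alpha$. Such relations can be multiplied and divided. Put
$\kappa=\frac12(\mu_1+\mu_2-1)$. By the first form of Stirling's formula and
the duplication formula $\Gamma_\R(w)\Gamma_\R(w+1)=2(2\pi)^{-w}\Gamma(w)$,
$$
\gamma(w)\approx\Gamma_\R(w)\Gamma_\R(w+1)\Bigl(\frac{w}{2\pi}\Bigr)^{\kappa}
\approx2(2\pi)^{-w-\kappa}w^{s+\kappa}\,\Gamma(w-s).
$$
Since $\kappa$ is real, we likewise have
$\overline{\gamma}(u)\approx2(2\pi)^{-u-\kappa}u^{s+\kappa}\,\Gamma(u-s)$.
Moreover, $\log w=\log u+\pi i+\log(1-1/u)$, so
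$w^{s+\kappa}\approx e^{\pi i(s+\kappa)}u^{s+\kappa}$. Hence
$$
X(w)\Gamma(w-s)\approx
\epsilon N^{\frac12-w}(2\pi)^{w-u}e^{-\pi i(s+\kappa)}\,\Gamma(u-s).
$$
Multiplying this by the identity
$$
(2\pi i\alpha)^{s-w}
=N^{s-u}\alpha^{2s-1}(2\pi)^{u-w}e^{\pi i(s-\frac12)}(2\pi i\beta)^{s-u},
$$
we obtain \eqref{eq:XK} with $\eta=\epsilon e^{-\pi i(\kappa+\frac12)}$.
\end{proof}

It remains to combine the three lemmas. We insert \eqref{eq:XK} and
\eqref{eq:logX} into \eqref{eq:FEofD}. Since $\bD$ and $\bL$ are bounded on
$R^-$, and $1/u=1/(u-s-1)+O(|u|^{-2})$, this gives
$$
D(1-u)K(1-u-s,\alpha)=\eta(N\alpha^2)^{s-\frac12}K(u-s,\beta)
\left[\bD(u)+\frac{Q(s)\bD(u)+2\bL(u)}{u-s-1}+O(|u|^{-2})\right].
$$
Now $K(z,\beta)/(z-1)=K(z-1,\beta)/(2\pi i\beta)$, and
$K(u-s,\beta)\ll|u|^{\frac34-\Re(s)}$ by \eqref{eq:Kbound}. Thus the function
$E(s,u)$ defined by
\begin{equation}\label{eq:final}
\begin{aligned}
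&D(1-u)K(1-u-s,\alpha)\\
&\quad=\eta(N\alpha^2)^{s-\frac12}
\left[\bD(u)K(u-s,\beta)
+\frac{Q(s)\bD(u)+2\bL(u)}{2\pi i\beta}K(u-s-1,\beta)\right]+E(s,u)
\end{aligned}
\end{equation}
satisfies $E(s,u)\ll|u|^{-\frac54-\Re(s)}$. It is continuous on
$\Omega\times R^-$ and holomorphic in $s$, because the other terms of
\eqref{eq:final} are. As $\Re(s)>-\frac14$ on $\Omega$, the integral
$\int_{R^-}E(s,u)\,du$ converges locally uniformly there and is holomorphic.

Finally, we apply $\frac1{2\pi i}\int_{R^-}du$ to \eqref{eq:final}, for
$s\in\Omega$ of large real part. Using Lemma~\ref{lem:shift} on the left,
and Lemma~\ref{lem:tail} at $s$ and $s+1$ on the right (recall that
$\beta<0$), we get
$$
D(s,\alpha)\sim\eta(N\alpha^2)^{s-\frac12}
\left[\bD(s,\beta)
+\frac{Q(s)\bD(s+1,\beta)+2\bL(s+1,\beta)}{2\pi i\beta}\right].
$$
This continues \eqref{eq:main} to $\Omega$ and proves
Proposition~\ref{prop:main}.
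\qed

\begin{thebibliography}{99}

\bibitem{Booker}
A.~R. Booker, \emph{Simple zeros of degree $2$ $L$-functions},
J. Eur. Math. Soc. \textbf{18} (2016), no.~4, 813--823.

\bibitem{BCK}
A.~R. Booker, P.~J. Cho, and M.~Kim, \emph{Simple zeros of automorphic
$L$-functions}, Compos. Math. \textbf{155} (2019); arXiv:1802.01764.

\bibitem{BMN}
A.~R. Booker, M.~B. Milinovich, and N.~Ng, \emph{Quantitative estimates for
simple zeros of $L$-functions}, Mathematika \textbf{65} (2019);
arXiv:1806.01959.

\bibitem{Cho}
P.~J. Cho, \emph{Simple zeros of Maass $L$-functions},
Int. J. Number Theory \textbf{9} (2013), 167--178.

\bibitem{CO}
P.~J. Cho and G.~Oh, \emph{Simple zeros of $L$-functions and the Weyl-type
subconvexity}, J. Korean Math. Soc. \textbf{60} (2023), no.~1, 167--193.

\bibitem{CG}
J.~B. Conrey and A.~Ghosh, \emph{Simple zeros of the Ramanujan
$\tau$-Dirichlet series}, Invent. Math. \textbf{94} (1988), 403--419.

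\bibitem{dF}
A.~de~Faveri, \emph{Simple zeros of $\GL(2)$ $L$-functions},
J. Eur. Math. Soc., doi:10.4171/JEMS/1559; arXiv:2109.15311.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory},
Amer. Math. Soc. Colloq. Publ., vol.~53, American Mathematical Society,
Providence, RI, 2004.

\bibitem{JL}
H.~Jacquet and R.~P. Langlands, \emph{Automorphic forms on $\GL(2)$},
Lecture Notes in Math., vol.~114, Springer, Berlin, 1970.

\bibitem{JS}
H.~Jacquet and J.~A. Shalika, \emph{A non-vanishing theorem for zeta
functions of $\GL_n$}, Invent. Math. \textbf{38} (1976), 1--16.

\bibitem{KP}
J.~Kaczorowski and A.~Perelli, \emph{Twists, Euler products and a converse
theorem for $L$-functions of degree $2$ in the Selberg class},
arXiv:1207.2312.

\bibitem{PC}
A.~Pearce-Crump, \emph{The sixth moment of a degree two $L$-function of
arbitrary level}, arXiv:2609.39706.

\end{thebibliography}
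\end{document}
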